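\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newcommand{\e}{\epsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\title{On the local recovery problem for completely monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A completely monotone function is measured on an interval with precision $\e$. We determine, for every such function, how accurately it can be extrapolated and how accurately its spectral measure can be recovered. Up to powers of $\ln(1/\e)$, both errors are expressed through one linear integral equation whose kernel is the function itself. This settles, to that accuracy, the local extrapolation problem of Brown and Grabovsky, which they solved for a single exponential. For spectra with a density and an exponential decay rate we compute the exact power law of the extrapolation error. Its exponent is a harmonic measure in a cylinder. We also find a sharp threshold for the number of recoverable terms of a positive exponential series: if the exponents have density $D$ and the amplitudes are subexponential, this number is asymptotic to $\frac1{2\pi}\tanh\frac1{4D}\,\ln\frac1\e$.
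\end{abstract}

\tableofcontents

\section{Introduction}
By Bernstein's theorem \cite{Be}, a completely monotone function (CMF) is the Laplace transform of a positive measure, called its spectral measure. Measured relaxation curves of this kind are used to predict the decay outside the observation window and to find the decay rates and amplitudes. The instability of the second task was demonstrated by Lanczos \cite{La} and is surveyed in \cite{IV}. The usual estimates of resolution come from the singular values of the Laplace transform \cite{BBP}, and they do not use positivity.

Brown and Grabovsky \cite{BG} proved that the worst extrapolation error from $[0,1]$ to $x_0\ge1$, over all pairs of CMFs, has the exponent $\frac2\pi\arcsin(1/x_0)$. They also posed the \emph{local problem}, in which one of the two functions is a given $f_0$. For it they derived optimality conditions, and they solved the case $f_0=e^{-x}$, where the error is linear in $\e$. The two answers are far apart. They leave open which properties of $f_0$ decide the error, and what the data say about the spectral measure.

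We answer both questions. For $t\in\R$ solve
\begin{equation}\label{inteq}
\e\psi(x)+\int_0^{1/2}f_0(x+y)\psi(y)\,dy=e^{-tx},\quad 0<x<\tfrac12,
\qquad\text{and set}\quad \frac1{\lambda_\e(t)}=\int_0^{1/2}\psi(x)e^{-tx}dx .
\end{equation}
For every $f_0$, and up to powers of $\ln(1/\e)$, the extrapolation error at $x_0>1$ is $\inf_{s>0}e^{sx_0}\lambda_\e(-s)$, and the uncertainty of the spectral distribution function at $t>0$ is $\lambda_\e(t)$.

These formulas lead to explicit laws. Suppose, for instance, that $f_0=\sum w_ne^{-t_nx}$, where the $t_n$ are separated, $n/t_n\to D$ and $\ln w_n=o(n)$. Then the extrapolation error is $\e^{\gamma(x_0)+o(1)}$, where
\begin{equation}\label{law1}
\gamma(x_0)=\frac2\pi\arcsin\frac{\tanh(1/4D)}{\tanh(x_0/4D)} .
\end{equation}
The two exponents found in \cite{BG} are the limits $D\to\infty$ and $D\to0$ of \eqref{law1}. The number of leading terms of the series that the data determine is
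\begin{equation}\label{law2}
(\kappa+o(1))\ln\frac1\e,\qquad \kappa=\frac1{2\pi}\tanh\frac1{4D}.
\end{equation}
Thus each further term costs more than $2\pi/\ln10\approx2.73$ decimal digits, however large the spacing $1/D$ is. No information about the spectrum other than positivity is used in the recovery.

Several lines of earlier work are close to this one. For finitely many exact moments, the Christoffel function controls the distribution function through the Chebyshev--Markov--Stieltjes inequalities \cite{Ak,KN}. The function $\lambda_\e$ is a regularized Christoffel function, of a type used in data analysis \cite{MP}. Hankel kernels have been used to interpolate CMFs from exact data \cite{BCP}. For noisy data, positivity bounds are computed numerically by convex duality in lattice field theory \cite{Law,AF}. Recovery of many exponents under noise of a special structure is studied in \cite{KBG}. Harmonic measure is the familiar exponent in analytic continuation under an a priori bound \cite{Tr,GH}. Finally, the mechanism behind \eqref{law2} is the saturation phenomenon of Rakhmanov \cite{Ra}, which Kuijlaars \cite{Ku} used to identify the eigenvalues found by the Lanczos iteration.

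The proofs have three parts. First, we count sign changes, in the tradition of \cite{KN}, and find that the counts are exact in spite of the noise. As a result the extremal error is increasing and log-concave beyond the data interval, and the dual extremal function factors. Second, we take an approximate square root of the dual function by $L^2$ estimates for $\bar\partial$. This shows that the positivity of a single Hankel operator captures the whole positivity constraint, up to logarithmic factors. Third, we compute the asymptotics of $\lambda_\e$ from an explicit constrained potential. We have not determined the optimal power of the logarithm in the general estimates.

\section{Preliminaries and problem formulation}
Let $\|\cdot\|_2$ be the norm of $L^2(0,1)$, and let $\Lambda$ denote the Laplace transform of a function or a measure on $[0,\infty)$. For a positive measure $\sigma$ we write $f_\sigma=\Lambda\sigma$. Fix $\sigma_0\ge0$ with $f_0=f_{\sigma_0}\in L^2(0,1)$, and let
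\[
\K_\e=\K_\e(\sigma_0)=\{\sigma\ge0:\|f_\sigma-f_0\|_2\le\e\},\qquad L=\ln(1/\e).
\]
Other data intervals reduce to $[0,1]$ by translation and scaling. We study
\begin{gather*}
E_\e(x_0)=\sup_{\sigma\in\K_\e}|f_\sigma(x_0)-f_0(x_0)|,\qquad
S_\e(t)=\sup_{\sigma,\sigma'\in\K_\e}|\sigma([0,t])-\sigma'([0,t])|,\\
\rho_\e(t)=\sup_{\sigma\in\K_\e}\sigma(\{t\}).
\end{gather*}
Any CMF that fits $\e$-accurate data to within $\e$ has error at most $E_{2\e}(x_0)$, and no procedure can guarantee an error below $E_\e(x_0)/2$.

Let $\PP$ be the space of entire functions $P=\Lambda\psi$ with complex $\psi\in L^2(0,\frac12)$, and define
\[
J_\e(P)=\int|P|^2d\sigma_0+\e\|\psi\|^2,\qquad
\lambda_\e(t)=\min\{J_\e(P):P\in\PP,\ P(t)=1\},\quad t\in\R .
\]
The form $\int|P|^2d\sigma_0$ is that of the operator with kernel $f_0(x+y)$ on $L^2(0,\frac12)$. Hence this definition agrees with \eqref{inteq}, and the minimizer is real. A second argument, as in $\lambda_\e(t;\sigma)$, indicates that $\sigma_0$ is replaced by $\sigma$.

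\begin{theorem}\label{th:ext}
Let $x_0>1$ and $B_\e(x_0)=\inf_{s>0}e^{sx_0}\lambda_\e(-s)$. Then $E_\e(x_0)\le4B_\e(x_0)$ for all $f_0$ and $\e$. There are an absolute constant $C$ and a number $\e_0(x_0)>0$ such that
\[
E_\e(x_0)\ge L^{-C}B_\e(x_0)\qquad\text{whenever }\|f_0\|_2\le1,\ \e\le\e_0(x_0).
\]
\end{theorem}

\begin{theorem}\label{th:spec}
For all $f_0$, $\e$ and $t\ge0$,
\begin{equation}\label{CMS}
\sigma([0,t])\le\sigma_0([0,t))+\rho_\e(t),\qquad\sigma\in\K_\e,
\end{equation}
and $\rho_\e(t)\le S_\e(t)\le3\rho_\e(t)\le3\lambda_\e(t)$. There are absolute constants $C$ and $\e_0>0$ such that $\rho_\e(t)\ge L^{-C}\lambda_\e(t)$ whenever $\|f_0\|_2\le1$, $\e\le\e_0$ and $L^{-2}\le t\le L^2$.
\end{theorem}

Let $a\ge0$ and $0<D\le\infty$. We call $\sigma_0$ \emph{regular of type} $(a,D)$ in the following cases.
\begin{itemize}
\item $D<\infty$ and $\sigma_0=\sum_{n\ge1}w_n\delta_{t_n}$, where $\inf(t_{n+1}-t_n)>0$, $n/t_n\to D$ and $t_n^{-1}\ln w_n\to-a$.
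\item $D=\infty$ and $t^{-1}\ln\sigma_0([t,t+r])\to-a$ as $t\to\infty$, for every $r>0$.
\end{itemize}
For example, $-\ln(1-e^{-x/D})$ has type $(0,D)$, and $(x+a)^{-1/4}$ has type $(a,\infty)$. Put
\[
h(x)=16D^2\sinh^2\frac{x+a}{4D},\qquad h_0=h(0),\quad h_1=h(1),\qquad
\frac1\alpha=\int_{-a}^0\frac{dx}{\sqrt{(h_0-h(x))(h_1-h(x))}} .
\]
These formulas are read as limits in the boundary cases: $h(x)=(x+a)^2$ if $D=\infty$, and $\alpha=\frac2\pi\sqrt{h_1}$ if $a=0$.

\begin{theorem}\label{th:law}
If $\sigma_0$ is regular of type $(a,D)$ and $x_0>1$, then
\begin{equation}\label{gamma}
\lim_{\e\to0}\frac{\ln E_\e(x_0)}{\ln\e}=\gamma(x_0):=1-\alpha\int_1^{x_0}\frac{dx}{\sqrt{(h(x)-h_0)(h(x)-h_1)}} .
\end{equation}
This is the harmonic measure of $[0,1]$ at $x_0$ in the half-cylinder $\{\Re x>-a\}/4\pi iD\mathbb Z$, which is a half-plane if $D=\infty$. For $a=0$ it is given by \eqref{law1}.
\end{theorem}

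In particular, the worst case exponent of \cite{BG} is the local exponent of every function of type $(0,\infty)$. For $D<\infty$, divide $[0,\infty)$ into half-open cells $I_n\ni t_n$ at the midpoints between consecutive $t_n$, and put
\[
\kappa=\frac{\alpha}{16D\cosh\frac a{4D}\cosh\frac{1+a}{4D}} .
\]
For $a=0$ this is the constant in \eqref{law2}.

\begin{theorem}\label{th:count}
Let $\sigma_0$ be regular of type $(a,D)$ with $D<\infty$, and let $0<\eta<\kappa$. There is $\beta>0$ such that the following holds for all small $\e$.
\begin{itemize}
\item[(i)] If $\sigma\in\K_\e$, $n\le(\kappa-\eta)L$, $t\in I_n$ and $|t-t_n|\ge\e^\beta$, then
\[
|\sigma([0,t])-\sigma_0([0,t])|\le\e^\beta w_n .
\]
\item[(ii)] Some $\sigma\in\K_\e$ has $\sigma(I_n)=0$ for at least $\beta L$ indices $n\le(\kappa+\eta)L$.
\end{itemize}
\end{theorem}

So below the threshold every rate and amplitude is determined to within a power of $\e$, while just above it a positive proportion of the terms can be missing altogether.

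We record four facts for later use. First, the Hilbert--Schmidt norm of the kernel $g(x+y)$ on $(0,\frac12)^2$ is at most $\|g\|_2$. Therefore
\begin{equation}\label{stab}
\Big|\int|P|^2d\sigma-\int|P|^2d\sigma_0\Big|\le\|f_\sigma-f_0\|_2\|\psi\|^2 .
\end{equation}
It follows that $\rho_\e\le\lambda_\e$, and that $\lambda_\e(\cdot\,;\sigma)\le2\lambda_\e$ for $\sigma\in\K_\e$. For the same reason $\lambda_\e$ is computable from noisy data: replacing $f_0$ by an $\e$-accurate measurement and $\e$ by $2\e$ in \eqref{inteq} changes it by a factor between 1 and 3.

Second, $E_\e$, $\rho_\e$ and $\lambda_\e$ are nondecreasing in $\e$, and they grow by at most a factor $c\ge1$ when $\e$ is replaced by $c\e$. For the first two, replace $\sigma$ by $\sigma_0+(\sigma-\sigma_0)/c$. Adding $\e\delta_0$ to $\sigma_0$ shows that $E_\e\ge\e$.

Third, with $x_-=\max(-x,0)$,
\begin{equation}\label{growth}
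|P(z)|^2\le\|\psi\|^2e^{(\Re z)_-},\qquad\text{so that}\quad\lambda_\e(-s)\ge\e e^{-s}\quad(s\ge0).
\end{equation}

Fourth, we can restrict $\sigma_0$ to a bounded interval and move its mass to the right onto a finite grid. We call the resulting measure $\sigma_1$ a \emph{discretization} of $\sigma_0$. It satisfies $\sigma_1([0,t))\le\sigma_0([0,t))$ and $f_{\sigma_1}\le f_0$. Along a suitable sequence of discretizations, $f_{\sigma_1}\to f_0$ pointwise and in $L^2(0,1)$.

\section{Structure of maximizers}
This section describes the solutions of the extremal problems when the reference measure has finite support.

\subsection{Sign changes}
A nonzero signed measure on $[0,\infty)$ has $n$ sign changes if the half-line splits into $n+1$ intervals, and no fewer, on each of which the measure has one sign. Intervals may be points. We call these pieces of the measure its \emph{blocks}, and say that a block begins at the left end of its support. Zeros are counted with multiplicity. We use Descartes' rule in the following form (see \cite{Ka}).
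\begin{itemize}
\item[(D1)] If $\nu$ has $n$ sign changes, then $\Lambda\nu$ has at most $n$ zeros in any open interval of absolute convergence. Its sign near $+\infty$ is that of the first block. If $\nu$ has compact support, the sign near $-\infty$ is that of the last block, so the number of real zeros has the parity of $n$.
\item[(D2)] If a function $\varphi$ has $n$ sign changes and $\Lambda\varphi(\tau)=0$, then $\Lambda\varphi(t)=(t-\tau)\Lambda\varphi_1(t)$, where $\varphi_1(x)=-\int_x^\infty e^{\tau(x-y)}\varphi(y)dy$ has at most $n-1$ sign changes.
\end{itemize}
Statement (D2) is Rolle's theorem for $e^{-\tau x}\varphi_1$, which vanishes at $0$ and at $\infty$.

For a finite set $Z\subset[0,\infty)$, let $\ind Z$ count its positive points twice and the point $0$ once.

\begin{lemma}\label{lem:count}
Suppose that $\Lambda\nu(x)$ converges absolutely for $x>0$ and is positive for small $x>0$. If every positive block of $\nu$ begins at a point of $Z$, then $\Lambda\nu$ has fewer than $\ind Z$ positive zeros.
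\end{lemma}
\begin{proof}
Every sign change is adjacent to a positive block. So the number $n$ of sign changes is at most $\ind Z$, and it is at most $\ind Z-1$ if the last block is positive. If the last block is negative, $\Lambda\nu$ cannot have $n$ positive zeros. Indeed, its sign near $0$ would then be $(-1)^n$ times the sign of the first block, which is the sign of the last block.
\end{proof}

\subsection{Optimality conditions}
Let $\sigma_1\ge0$ have finite support, and let $\frac12\le b\le1$ and $\varepsilon>0$. Consider the problem
\begin{equation}\label{prob}
\text{maximize }\int\ell\,d\sigma\quad\text{over }\sigma\ge0\text{ with }\|f_\sigma-f_{\sigma_1}\|_{L^2(0,b)}\le\varepsilon
\end{equation}
for the following objective functions:
\begin{itemize}
\item[(a)] $\ell=\Lambda\omega$, where $\omega=\delta_{x_0}$ with $x_0>b$, or $d\omega=e^{-sx}\mathbf 1_{(b,\infty)}dx$ with $s>0$;
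\item[(b)] $\ell=\mathbf 1_{[0,t_0]}$ with $t_0>0$;
\item[(c)] $\ell=\mathbf 1_{\{t_0\}}$ with $t_0>0$.
\end{itemize}
The conditions in the next lemma are of the Caprini type used in \cite{BG}.

\begin{lemma}\label{lem:KKT}
Problem \eqref{prob} has a unique maximizer $\sigma$, and its support $Z$ is finite. The function $g=f_\sigma-f_{\sigma_1}$ is positive for small $x>0$. For some $c>0$, the functions $\varphi=cg\mathbf 1_{(0,b)}$ and $R=\Lambda\varphi-\ell$ satisfy
\begin{equation}\label{KKT}
R\ge0\text{ on }[0,\infty),\qquad R=0\text{ on }Z,\qquad
\int\ell\,d(\sigma-\sigma_1)=\int R\,d\sigma_1+\varepsilon\|\varphi\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $(1-e^{-bt})/t\ge b/(1+t)$, we have
\begin{equation}\label{mass}
\int\frac{d\sigma(t)}{1+t}\le b^{-1/2}\|f_\sigma\|_{L^2(0,b)} .
\end{equation}
The feasible set is therefore vaguely compact: vague convergence gives pointwise convergence of $f_\sigma$, and Fatou's lemma preserves the constraint. The objective is upper semicontinuous, so a maximizer exists. For every maximizer the constraint is active, since otherwise we could add mass. Strict convexity of the norm then gives uniqueness.

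The measure $\sigma_1$ is strictly feasible. By the Lagrange multiplier theorem for convex problems \cite[\S8.3]{Lu}, $\sigma$ maximizes $\int\ell\,d\sigma-\frac c2\|g\|^2_{L^2(0,b)}$ over the cone of positive measures, for some $c\ge0$. As $\int\ell\,d\sigma$ is unbounded on the cone, $c>0$. Variations in the directions $\delta_t$ and $\pm\sigma$ give $R\ge0$ and $\int R\,d\sigma=0$. Integrating $\ell=\Lambda\varphi-R$ against $\sigma-\sigma_1$ gives the last identity in \eqref{KKT}.

The measure $\sigma-\sigma_1$ has finitely many sign changes, so $g$ has finitely many positive zeros. Since $\Lambda\varphi\ge0$, (D1) shows that $g>0$ near $0$. A zero of $R$ in $(0,\infty)$, other than $t_0$, is a critical point of $\Lambda(\varphi-\omega)$ in case (a) and of $\Lambda\varphi$ in cases (b) and (c). By (D1) there are finitely many such points. Hence $Z$ is finite.
\end{proof}

\begin{lemma}\label{lem:shape}
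In case (a) we have $0\in Z$, and $g$ is positive, nondecreasing and log-concave on $[b,\infty)$. If $d\omega=e^{-sx}\mathbf 1_{(b,\infty)}dx$, then
\begin{equation}\label{factor}
R(t)=t\,Q(t)^2\Lambda w(t),\qquad Q(t)=\prod_{\tau\in Z\setminus\{0\}}(t-\tau),
\end{equation}
where $w\ge0$, and $w$ is a constant multiple of $e^{-sx}$ on $(b,\infty)$.
\end{lemma}
\begin{proof}
Let $m$ be the number of sign changes of $\varphi-\omega$. It is odd, because the first block is positive and the last is negative. The function $R$ has at least $\ind Z$ zeros, so $m\ge\ind Z$. By Lemma~\ref{lem:count}, applied to $\mu=\sigma-\sigma_1$, the function $g$ has at most $\ind Z-1$ positive zeros, so $m\le\ind Z$.

Thus $m=\ind Z=2k+1$ for some $k$, and $0\in Z$. Moreover, $g$ has $2k$ sign changes in $(0,b)$ and no other positive zeros. In particular $g>0$ on $[b,\infty)$. Dividing $R$ by its $2k+1$ zeros with the help of (D2) gives \eqref{factor}.

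Every point of $Z$ begins a positive block of $\mu$, since otherwise Lemma~\ref{lem:count} would apply with a smaller set. Hence the first block is a single positive atom at $0$. The number $n$ of sign changes of $\mu$ is at most $2k+1$, and $g$ has at least $2k$ zeros. By parity, $g$ has exactly $n$ real zeros, and all are less than $b$. If $n=0$, then $g$ is constant and we are done.

Otherwise let $x_*$ be the largest zero. The measure $t\,d\mu(t)$ has $n-1$ sign changes, so $g'$ has at most $n-1$ real zeros. By Rolle's theorem they all lie in $(-\infty,x_*]$. Thus $g'>0$ on $(x_*,\infty)$.

For $r>0$, the measure $(t+r)\,d\mu(t)$ has $n$ sign changes. So $(e^{-rx}g)'$ has at most $n$ real zeros, and $n-1$ of them lie in $(-\infty,x_*]$ by Rolle's theorem. The positive continuous function $g'/g$ is therefore injective on $(x_*,\infty)$. It tends to $+\infty$ at $x_*$, so it is decreasing.
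\end{proof}

\section{The upper bounds}
We first bound the Laplace transform of the error beyond the data interval. Lemma~\ref{lem:shape} then converts this into a pointwise bound.

\begin{lemma}\label{lem:tail}
If $\sigma\in\K_\e(\sigma_0)$, $g=f_\sigma-f_0$ and $s>0$, then
$\int_1^\infty e^{-sx}g(x)\,dx\le\frac2s\lambda_\e(-s)$.
\end{lemma}
\begin{proof}
Let $P=\Lambda\psi$ be the real minimizer with $P(-s)=1$. Then $P^2=\Lambda\chi$, where $\chi=\psi*\psi$ is supported in $[0,1]$ and $|\chi|\le\|\psi\|^2$. We have
\[
\frac{P(t)^2}{t+s}=\Lambda v(t),\qquad v(x)=\int_0^xe^{s(y-x)}\chi(y)\,dy .
\]
Here $|v|\le\|\psi\|^2/s$, and $v(x)=e^{-sx}$ for $x\ge1$. Therefore
\[
\int_1^\infty e^{-sx}g\,dx=\int\frac{P^2}{t+s}\,d(\sigma-\sigma_0)-\int_0^1vg\,dx
\le\frac1s\int P^2d\sigma+\frac{\e\|\psi\|^2}s .
\]
By \eqref{stab}, each of the two terms is at most $J_\e(P)/s$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:ext}]
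Suppose first that $\sigma_0$ has finite support. Take $\sigma_1=\sigma_0$, $b=1$, $\varepsilon=\e$ and $\omega=\delta_{x_0}$ in \eqref{prob}. The extremal $g$ is positive and nondecreasing on $[1,\infty)$, so
\[
g(x_0)\frac{e^{-sx_0}}s\le\int_1^\infty e^{-sx}g\,dx\le\frac2s\lambda_\e(-s).
\]
Thus $f_\sigma(x_0)-f_0(x_0)\le2e^{sx_0}\lambda_\e(-s)$ for all $\sigma\in\K_\e$.

For general $\sigma_0$, apply this to a discretization $\sigma_1$ with $\|f_{\sigma_1}-f_0\|_2\le\eta$, at the precision $\e+\eta$. By \eqref{stab}, $\lambda_{\e+\eta}(\cdot\,;\sigma_1)\le(1+2\eta/\e)\lambda_\e$, and we let $\eta\to0$. Finally, exchanging the roles of $\sigma$ and $\sigma_0$ gives
\[
f_0(x_0)-f_\sigma(x_0)\le2e^{sx_0}\lambda_\e(-s;\sigma)\le4e^{sx_0}\lambda_\e(-s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spec}, except for its last assertion]
Inequality \eqref{CMS} is trivial at $t=0$, so let $t=t_0>0$. We claim that in case (b) of \eqref{prob} the maximizer satisfies
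\begin{equation}\label{claim}
\sigma([0,t_0))\le\sigma_1([0,t_0)).
\end{equation}
Suppose it does not. Put $F(t)=(\sigma-\sigma_1)([0,t])$, so that $g(x)=x\Lambda F(x)$. A positive block of $F$ can begin only at a point of $Z$. It cannot begin at $t_0$, because $F(t_0-)>0$. By Lemma~\ref{lem:count}, $g$ has fewer than $\ind Z'$ positive zeros, where $Z'=Z\setminus\{t_0\}$. By (D1), the derivative of $Y=\Lambda\varphi$ then has fewer than $\ind Z'$ real zeros.

On the other hand, $Y\ge\ell$, with equality on $Z'$. So $Y'$ vanishes at each positive point of $Z'$. Immediately to the right of each $\tau\in Z'$ we have $Y>Y(\tau)$. At the next point of $Z'$, or at $+\infty$ if there is none, we have $Y\le Y(\tau)$. Hence $Y$ has a local maximum in between. This gives $\ind Z'$ zeros of $Y'$, a contradiction, and \eqref{claim} is proved.

Now take a discretization $\sigma_1$ with $\|f_{\sigma_1}-f_0\|_2\le\eta$, and take $b=1$, $\varepsilon=\e+\eta$. Every member of $\K_\e$ is feasible, and the maximizer $\sigma$ lies in $\K_{\e+2\eta}$. By \eqref{claim},
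\[
\sigma([0,t_0])\le\sigma_0([0,t_0))+\rho_{\e+2\eta}(t_0).
\]
Letting $\eta\to0$ gives \eqref{CMS}.

If $\sigma,\sigma'\in\K_\e$, then \eqref{CMS} with the center $\sigma'$ gives
\[
\sigma([0,t])-\sigma'([0,t])\le\rho_{2\e}(t;\sigma')\le\rho_{3\e}(t)\le3\rho_\e(t).
\]
Conversely, let $c>1$ and $\sigma\in\K_{\e/c}$. Moving the atom of $\sigma$ at $t$ slightly to the right keeps the measure in $\K_\e$. Hence $S_\e(t)\ge\rho_{\e/c}(t)\ge\rho_\e(t)/c$, and we let $c\to1$.
\end{proof}

\section{The lower bounds}\label{sec:lower}
Here we pass from the dual function $R$ of Lemma~\ref{lem:KKT} to an element of $\PP$. In this section $\|f_0\|_2\le1$, $\e$ is small, $C$ stands for various absolute constants, and
\[
b=1-10L^{-3}.
\]
We need two lemmas, which are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{lemma}\label{lem:root}
Let $u$ be subharmonic in $\C$, and let $Q$ be a polynomial with
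\[
|Q(z)|^2e^{u(z)}\le A(1+|z|)^2e^{b(\Re z)_-},\qquad z\in\C .
\]
Let $t_0\in[-L^2,L^2]$ and $u(t_0)>-\infty$. Then there is $P=\Lambda\psi\in\PP$ that vanishes at the zeros of $Q$ and satisfies
\begin{gather*}
|P(t_0)|^2=|Q(t_0)|^2e^{u(t_0)},\qquad\|\psi\|^2\le L^CA,\\
|P(t)|^2\le L^C(1+t)^{-4}|Q(t)|^2\max_{|z-t|\le1/(2L)}e^{u(z)},\qquad t\ge0 .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:extend}
If $\sigma\ge0$ and $\|f_\sigma-f_0\|_{L^2(0,b)}\le\e/4$, then $\|f_\sigma-f_0\|_2\le3\e/4$.
\end{lemma}

Fix a discretization $\sigma_1$ with $\|f_{\sigma_1}-f_0\|_2\le\e/8$, and consider \eqref{prob} with this $\sigma_1$, this $b$, and $\varepsilon=\e/8$. By Lemma~\ref{lem:extend}, every feasible measure lies in both $\K_\e(\sigma_0)$ and $\K_\e(\sigma_1)$. By \eqref{stab},
\begin{equation}\label{Jcomp}
J_\e(P)\le9\Big(\int|P|^2d\sigma_1+\varepsilon\|\psi\|^2\Big).
\end{equation}

\subsection{The spectral measure}
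\begin{proof}[Proof of the last assertion of Theorem~\ref{th:spec}]
Consider case (c) with $L^{-2}\le t_0\le L^2$, and put $Y=\Lambda\varphi$. Then $t_0\in Z$, $Y(t_0)=1$ and $Y\ge0$ on $[0,\infty)$. By \eqref{KKT},
\[
\rho_\e(t_0)\ge\sigma(\{t_0\})=\int Y\,d\sigma_1+\varepsilon\|\varphi\|_2 .
\]
By Lemma~\ref{lem:count}, $\varphi$ has $m\le\ind Z-1$ sign changes. The points of $Z\setminus\{t_0\}$ supply $\ind Z-2$ zeros of $Y$. By parity, $Y$ has exactly $m$ real zeros. At most two of them lie in $(-\infty,0]$, and the positive ones have even multiplicity. By (D2),
\[
Y=Q^2q\,\Lambda w,
\]
where $Q$ is a real polynomial, $q$ is monic of degree at most 2 with roots in $(-\infty,0]$, and $w\ge0$ is supported in $[0,b]$.

Apply Lemma~\ref{lem:root} to the polynomial $Qq$ and to $u=\ln|\Lambda w/q(t_0)|$. Then $|Qq|^2e^u=|Yq/q(t_0)|$. Since $|q(z)/q(t_0)|\le(1+|z|/t_0)^2$, we may take $A=L^4\|\varphi\|_2$. For $|z-t|\le1$ we have $|\Lambda w(z)|\le\Lambda w(t-1)\le e\Lambda w(t)$. We obtain $P$ with
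\[
|P(t_0)|=1,\qquad\|\psi\|^2\le L^C\|\varphi\|_2,\qquad|P|^2\le L^CY\text{ on }[0,\infty).
\]
Now \eqref{Jcomp} gives $\lambda_\e(t_0)\le L^C\rho_\e(t_0)$.
\end{proof}

\subsection{Extrapolation}
Consider case (a) with $d\omega=e^{-sx}\mathbf 1_{(b,\infty)}dx$. Denote the maximizer by $\sigma^s$, and put
\[
g_s=f_{\sigma^s}-f_{\sigma_1},\qquad\Phi(s)=\int_b^\infty e^{-sx}g_s(x)\,dx .
\]

\begin{lemma}\label{lem:core}
Let $L^{-1}\le s\le L^2$. There is $P\in\PP$ that vanishes on the support of $\sigma^s$ and satisfies $P(-s)=1$ and $J_\e(P)\le L^C\Phi(s)$. Moreover,
\[
L^{-C}\lambda_\e(-s)\le\Phi(s)\le L^C\lambda_\e(-s).
\]
\end{lemma}
\begin{proof}
In the notation of \eqref{factor}, the function $W(z)=(z+s)\Lambda w(z)$ is entire, and
\[
(zQ(z))^2W(z)=z(z+s)R(z)=z\big[(z+s)\Lambda\varphi(z)-e^{-b(z+s)}\big].
\]
At $z=-s$ this function equals $s$. Since $R(0)=0$, we have $e^{-bs}=s\Lambda\varphi(0)\le s\|\varphi\|_2$. So Lemma~\ref{lem:root} applies to the polynomial $zQ(z)$ and to $u=\ln|W|$, with $t_0=-s$ and $A=L^C\|\varphi\|_2$.

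Let $t\ge0$ and $|z-t|\le r=1/(2L)$. Then $r\le s/2$. Treating the integrals over $(0,b)$ and $(b,\infty)$ separately, we find $\Lambda w(t-r)\le2e\Lambda w(t)$. Hence $|W(z)|\le3eW(t)$. After dividing the function from Lemma~\ref{lem:root} by its value at $-s$, we get $P$ with
\[
P(-s)=1,\qquad\|\psi\|^2\le L^C\|\varphi\|_2,\qquad|P|^2\le L^CR\text{ on }[0,\infty).
\]
By \eqref{Jcomp} and \eqref{KKT}, $\lambda_\e(-s)\le J_\e(P)\le L^C\Phi(s)$.

For the remaining inequality, use Lemma~\ref{lem:tail} with the center $\sigma_1$:
\[
\Phi(s)\le\e e^{-sb}+\frac2s\lambda_\e(-s;\sigma_1).
\]
Here $\lambda_\e(-s;\sigma_1)\le2\lambda_\e(-s)$, and $\e e^{-sb}\le2\e e^{-s}\le2\lambda_\e(-s)$ by \eqref{growth}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:ext}]
Choose $\sigma_1$ so that also $|f_{\sigma_1}(x_0)-f_0(x_0)|\le\e$. The measure $\sigma_1+\varepsilon\delta_0$ is feasible, so $\Phi(s)\ge\varepsilon e^{-sb}/s$. Hence $e^{sx_0}\Phi(s)$ tends to infinity at both ends of $(0,\infty)$.

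The feasible set is compact, the maximizer is unique, and the objective and its $s$-derivative are jointly continuous. By Danskin's theorem \cite{Da}, $\Phi$ is therefore differentiable, with $\Phi'(s)=-\int_b^\infty xe^{-sx}g_s\,dx$. Let $s$ minimize $e^{sx_0}\Phi(s)$. Then the probability density
\[
p(x)=e^{-sx}g_s(x)/\Phi(s),\qquad x>b,
\]
has mean $x_0$.

Since $g_s$ is nondecreasing, this mean is at least $b+1/s$. So $s\ge1/x_0$. Also $\Phi(1)\le f_{\sigma^1}(b)\le C$, and minimality gives $\varepsilon e^{s(x_0-1)}/s\le Ce^{x_0}$. Thus $L^{-1}\le s\le L^2$ when $\e\le\e_0(x_0)$.

By Lemma~\ref{lem:shape}, $p$ is log-concave. Among densities on $(b,\infty)$ with a given mean, the exponential one has the largest entropy. Together with Jensen's inequality this gives
\[
\ln p(x_0)\ge\int p\ln p\,dx\ge-1-\ln(x_0-b).
\]
Consequently, by Lemma~\ref{lem:core},
\[
2E_\e(x_0)\ge E_\e(x_0)+\e\ge g_s(x_0)\ge\frac{e^{sx_0}\Phi(s)}{ex_0}\ge\frac{L^{-C}}{ex_0}B_\e(x_0).
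\]
For $\e\le\e_0(x_0)$ the factor $2ex_0$ is absorbed by one more power of $L$.
\end{proof}

\section{Regular spectra}
It remains to find the asymptotics of $\lambda_\e$ when $\sigma_0$ is regular of type $(a,D)$. Multiplying $\sigma_0$ and $\e$ by a constant, we may assume that $\|f_0\|_2\le1$.

\subsection{An explicit potential}
Let $\Omega=\{x\in\C:\Re x>-a,\ |\Im x|<2\pi D\}\setminus[0,1]$. The function $h$ maps $\Omega$ conformally onto $\C\setminus((-\infty,0]\cup[h_0,h_1])$. Define
\[
q(x)=-\alpha\big[(h(x)-h_0)(h(x)-h_1)\big]^{-1/2},\qquad\gamma(x)=1+\Re\int_1^xq,
\]
with the branch for which $q<0$ on $(1,\infty)$. The function $q$ is imaginary on the slit $[0,1]$ and real on the sides of the half-strip. Hence $\gamma$ is single-valued and harmonic, equals 1 on the slit, and has zero normal derivative on the horizontal sides. It is constant on the vertical side. For $a>0$ it is bounded, and the choice of $\alpha$ makes this constant zero. For $a=0$, differentiation shows that $\gamma$ is the real part of the right-hand side of \eqref{law1}, which has the same two properties. This identifies \eqref{gamma} with the stated harmonic measure.

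Put
\[
y_0=\frac{2\alpha}{h_1-h_0},\qquad\xi_*=\frac\kappa D,\qquad\xi_1=\frac\alpha{\sqrt{h_0h_1}},\qquad G=\C\setminus\{iy:y\in\R,\ |y|\ge y_0\},
\]
where $\xi_*=0$ if $D=\infty$, and $\xi_1=\infty$ if $a=0$. The function $q$ maps $\Omega$ conformally onto $G\setminus[0,\xi_1]$ and preserves the sign of the imaginary part. It sends
\begin{itemize}
\item the slit to the two rays that form $\partial G$;
\item the horizontal sides to $(0,\xi_*]$, and the vertical side to $[\xi_*,\xi_1]$;
\item $(-a,0)$ to $(\xi_1,\infty)$, and $(1,\infty)$ to $(-\infty,0)$.
\end{itemize}
Its inverse $X(\zeta)$ is determined by
\begin{equation}\label{Xdef}
h(X(\zeta))=\frac{h_0+h_1}2-\frac{h_1-h_0}2\cdot\frac{\sqrt{\zeta^2+y_0^2}}\zeta,
\end{equation}
where the root is analytic in $G$ and positive on $\R$. Define
\[
U(\zeta)=U_{a,D}(\zeta)=\gamma(X(\zeta))-\Re(\zeta X(\zeta)).
\]

\begin{lemma}\label{lem:U}
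The function $U$ extends to a uniformly continuous subharmonic function on $\C$ with the following properties.
\begin{itemize}
\item[(i)] $U=1$ on $\partial G$, and $U-(\Re\zeta)_-$ is bounded and at most 1.
\item[(ii)] In $G$ we have $\Delta U=2\pi\nu$, where $\nu$ is a measure on $[0,\xi_1]$. Its density equals $2D$ on $(0,\xi_*)$ and is less than $2D$ on $(\xi_*,\xi_1)$.
\item[(iii)] $U(\xi)>a\xi$ on $[0,\xi_*)$, $U(\xi)=a\xi$ on $[\xi_*,\xi_1]$, and $U(\xi)\le a\xi$ for $\xi\ge\xi_1$.
\item[(iv)] $\gamma(x_0)=\max_{s>0}(U(-s)-sx_0)$ for $x_0>1$.
\item[(v)] $U_{a,D}$ depends continuously on $(a,D)\in[0,\infty)\times(0,\infty]$, uniformly on compact subsets of $\C$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $q(X(\zeta))=\zeta$, we have, with $\zeta=\xi+iy$,
\[
\partial_\xi U=-\Re X,\qquad\partial_yU=\Im X .
\]
On $\Omega$ we have $|h(x)|\ge\frac4{\pi^2}|x+a|^2$. So \eqref{Xdef} gives $|X(\zeta)|\le C(1+|\zeta|^{-1/2})$, locally uniformly in $(a,D)$. The function $U$ is symmetric about the real axis, and it equals 1 on both sides of the rays. It therefore extends to a uniformly continuous function. Integrating the gradient from $iy_0$ and using dominated convergence gives (v).

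The jump of the normal derivative across the real axis gives $d\nu=\pi^{-1}\Im X(\xi+i0)\,d\xi$, which proves (ii). By \eqref{Xdef}, $X$ is smaller on the right side of each ray than on the left side. So the jump across the rays is also nonnegative, and $U$ is subharmonic.

As $\zeta\to\infty$, we have $X=1+O(\zeta^{-2})$ in the left half-plane and $X=O(\zeta^{-1})$ in the right half-plane. Hence $U-(\Re\zeta)_-$ is bounded. Since $\partial_yU\ge0$ for $y>0$, we have $U\le1$ on the imaginary axis. The maximum principle in each half-plane completes the proof of (i).

On $[\xi_*,\xi_1]$ we have $\gamma(X)=0$ and $\Re X=-a$. Elsewhere on $(0,\infty)$ we have $\partial_\xi U=-\Re X<a$. This proves (iii). Finally, $\frac d{ds}U(-s)=X(-s)$ decreases from $\infty$ to 1. The maximum in (iv) is therefore attained where $X(-s)=x_0$, and it equals $\gamma(x_0)$.
\end{proof}

\subsection{Asymptotics of $\lambda_\e$}
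We use the following estimate, proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:pot}
Let $\mu\ge0$ be a measure on $[0,M]$ with bounded density, and let $p(\zeta)=\int\ln|\zeta-\xi|\,d\mu(\xi)$. Let $T_L\subset[0,ML]$ be nonempty sets whose points are at mutual distances at least $d>0$, such that $\frac2L\sum_{\tau\in T_L}\delta_{\tau/L}\to\mu$ weakly as $L\to\infty$. Put $Q(z)=\prod_{\tau\in T_L}\frac{z-\tau}L$, and let $\tau(z)$ be a point of $T_L$ nearest to $z$. Then, uniformly for bounded $z/L$,
\[
\ln\Big|\frac{Q(z)}{z-\tau(z)}\Big|^2=Lp(z/L)+o(L).
\]
If $2\#T_L\le L\mu(\R)$, then $\ln|Q|^2\le Lp(z/L)+o(L)$ uniformly in $\C$. If $2\#T_L\ge L\mu(\R)$, then $\ln|Q|^2\ge Lp(z/L)-o(L)$ uniformly for $|z|\ge2ML$.
\end{lemma}

\begin{theorem}\label{th:asym}
Let $\sigma_0$ be regular of type $(a,D)$, and let $M>0$ be fixed.
\begin{itemize}
\item[(i)] Uniformly for $|z|\le ML$ and for $P\in\PP$ with $J_\e(P)\le1$,
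\[
|P(z)|^2\le e^{LU(z/L)+o(L)} .
\]
In particular $\lambda_\e(t)\ge e^{-LU(t/L)-o(L)}$ for $|t|\le ML$.
\item[(ii)] Let $d(t)=\min(1,\inf_n|t-t_n|)$ if $D<\infty$, and $d(t)=1$ if $D=\infty$. Uniformly for real $|t|\le ML$ with $d(t)>0$,
\[
\lambda_\e(t)\le d(t)^{-2}e^{-LU(t/L)+o(L)} .
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) Fix $a'>a$. Let $D'=D$ if $D<\infty$, and let $D'$ be any finite positive number otherwise. By Lemma~\ref{lem:U}(v), it suffices to prove the bound with $U_{a',D'}$ in place of $U$. For the rest of part (i), the symbols $U$, $G$, $\nu$ and $\xi_1<\infty$ refer to $(a',D')$.

If $D<\infty$, put $\tau_n=t_n$. Otherwise let $\tau_n$ minimize $|P|$ on $[n/D',(n+\frac12)/D']$. In both cases the $\tau_n$ are separated and $n/\tau_n\to D'$. Since $\int|P|^2d\sigma_0\le1$, we have $|P(\tau_n)|^2\le Ce^{a'\tau_n}$ for $n\ge n_0$, where $C$ and $n_0$ do not depend on $P$ or $\e$.

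The density of $\nu$ is at most $2D'$. So we can select from these points a set $T_L\subset[0,\xi_1L+o(L)]$ that satisfies the hypotheses of Lemma~\ref{lem:pot} with $\mu=\nu$, and has $2\#T_L\ge L\nu(\R)$. Let $Q$ and $p$ be as in that lemma. The function $U-p$ is harmonic in the simply connected domain $G$. Hence there is an analytic function $H$ in $LG$ with
\[
|H(z)|^2=|Q(z)|^2e^{L(U-p)(z/L)} .
\]
Its zeros are the points of $T_L$, and they are simple. By Lemmas~\ref{lem:pot} and \ref{lem:U}(iii),
\[
|P(\tau)/H'(\tau)|^2\le e^{a'\tau-LU(\tau/L)+o(L)}\le e^{o(L)},\qquad\tau\in T_L .
\]
Consider the analytic function
\[
F(z)=\frac{P(z)}{H(z)}-\sum_{\tau\in T_L}\frac{P(\tau)}{H'(\tau)(z-\tau)},\qquad z\in LG .
\]
We have $\|\psi\|^2\le e^L$. By \eqref{growth} and Lemmas~\ref{lem:U}(i) and \ref{lem:pot}, $F$ is bounded, and its boundary values on the rays are at most $e^{o(L)}$ in modulus. Thus $|F|\le e^{o(L)}$ throughout $LG$. Multiplying by $H$ and using Lemma~\ref{lem:pot} once more gives (i).

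(ii) Now $U=U_{a,D}$. If $D<\infty$, apply Lemma~\ref{lem:pot} to $T_L=\{t_n:n\le\kappa L\}$ and $d\mu=2D\mathbf 1_{(0,\xi_*)}d\xi$, noting that $\mu(\R)=2\kappa$. If $D=\infty$, take $Q=1$ and $p=0$. By Lemma~\ref{lem:U}(ii), $U-p$ is subharmonic in $\C$. It is also uniformly continuous.

With $b$ as in Section~\ref{sec:lower}, put $u(z)=bL(U-p)(z/L)$. Since $(1-b)L=10L^{-2}$, we have, uniformly in $\C$,
\[
|Q(z)|^2e^{u(z)}\le e^{o(L)}(1+|z|)\,e^{bLU(z/L)} .
\]
By Lemma~\ref{lem:U}(i), Lemma~\ref{lem:root} applies at the point $t$ with $A=e^{L+o(L)}$. It gives $P$ that vanishes on $T_L$ and satisfies
\begin{gather*}
|P(t)|^2\ge d(t)^2e^{LU(t/L)-o(L)},\qquad\e\|\psi\|^2\le e^{o(L)},\\
|P(\tau)|^2\le(1+\tau)^{-3}e^{LU(\tau/L)+o(L)},\qquad\tau\ge0 .
\end{gather*}
The rest of the support of $\sigma_0$ lies in $\tau\ge\xi_*L-o(L)$. There $LU(\tau/L)\le\min(L,a\tau)+o(L)$, by Lemma~\ref{lem:U}(i) and (iii).

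If $a=0$, then \eqref{mass} gives $\int|P|^2d\sigma_0\le e^{o(L)}$. If $a>0$, the same bound holds because, for every $\eta\in(0,1)$, we have $\min(L,a\tau)\le\eta L+(1-\eta)a\tau$ and $\int e^{(1-\eta)a\tau}d\sigma_0<\infty$. Thus $J_\e(P)\le e^{o(L)}$, and (ii) follows.
\end{proof}

\subsection{The power law and the number of recoverable terms}
\begin{proof}[Proof of Theorem~\ref{th:law}]
Let $s_0$ be the maximizer in Lemma~\ref{lem:U}(iv). Theorem~\ref{th:asym}(ii) at $t=-s_0L$ gives $B_\e(x_0)\le e^{-L\gamma(x_0)+o(L)}$.

For $s\le L/(x_0-1)$, Theorem~\ref{th:asym}(i) and Lemma~\ref{lem:U}(iv) give $e^{sx_0}\lambda_\e(-s)\ge e^{-L\gamma(x_0)-o(L)}$. For larger $s$, \eqref{growth} gives $e^{sx_0}\lambda_\e(-s)\ge1$. Hence $B_\e(x_0)=\e^{\gamma(x_0)+o(1)}$, and Theorem~\ref{th:ext} finishes the proof.
\end{proof}

The limiting case $D=0$ follows. A measure carried by a separated set of density zero is dominated by a regular measure of type $(0,D)$ for every finite $D>0$, and $\lambda_\e$ is monotone in $\sigma_0$. Letting $D\to0$ in \eqref{law1} gives $E_\e(x_0)=\e^{1-o(1)}$ for such a measure.

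\begin{proof}[Proof of Theorem~\ref{th:count}]
(i) By Lemma~\ref{lem:U}(iii), there is $\beta>0$ with $U(\xi)-a\xi\ge4\beta$ on $[0,\xi_*-\eta/(2D)]$. For the points $t$ in question and small $\e$, the ratio $t/L$ lies in this interval. Also $d(t)\ge\e^\beta$ and $\ln w_n=-at+o(L)$, uniformly. Theorems~\ref{th:spec} and \ref{th:asym}(ii) give
\[
S_\e(t)\le3\lambda_\e(t)\le\e^{-2\beta}e^{-at-4\beta L+o(L)}\le\e^\beta w_n .
\]
The conclusion remains true when $\beta$ is decreased.

(ii) Take $s=L$ in Lemma~\ref{lem:core}, and normalize $P$ so that $J_\e(P)=1$. Then $P$ vanishes on the support of a measure $\sigma\in\K_\e$, and $|P(-L)|^2\ge L^{-C}/\lambda_\e(-L)$. By Theorem~\ref{th:asym}, the subharmonic functions $u_\e(\zeta)=\frac2L\ln|P(L\zeta)|$ satisfy $u_\e\le U+o(1)$ locally uniformly, and $u_\e(-1)\to U(-1)$.

We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho1}. It shows that every sequence $\e\to0$ has a subsequence along which $u_\e$ converges in $L^1_{\rm loc}$ to a subharmonic function $u\le U$, with $u(-1)\ge\limsup u_\e(-1)=U(-1)$. On the connected open set $G\setminus[0,\xi_1]$, the function $u-U$ is subharmonic and attains its maximum, which is zero. So $u=U$ there.

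It follows that $u_\e\to U$ in $L^1_{\rm loc}$, and the Laplacians converge weakly. Let $I=[\xi_*,\xi_*+\eta/D]$. The cells $I_n$ with $\kappa L\le n\le(\kappa+\eta)L$ lie within distance $o(L)$ of $LI$. Together they therefore contain at most $\frac L2\nu(I)+o(L)$ zeros of $P$. There are $\eta L+O(1)$ such cells, and $\frac12\nu(I)<\eta$ by Lemma~\ref{lem:U}(ii). Hence, for any $\beta<\eta-\frac12\nu(I)$ and small $\e$, at least $\beta L$ of them contain no point of the support of $\sigma$.
\end{proof}

\appendix
\section{Construction of entire functions}\label{app:A}
We prove Lemma~\ref{lem:root} from two standard results. In both, $u$ is subharmonic, $dm$ is area measure and $C$ is absolute.
\begin{itemize}
\item The Ohsawa--Takegoshi theorem \cite{OT}: if $u(t_0)>-\infty$, there is a function $V_0$, analytic in the disk $|z-t_0|<1$, with $|V_0(t_0)|^2=e^{u(t_0)}$ and $\int|V_0|^2e^{-u}dm\le C$.
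\item H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2}: if $\int_\C|F|^2e^{-u}dm<\infty$, then $\bar\partial v=F$ has a solution with
\[
\int_\C|v|^2e^{-u}(1+|z-t_0|^2)^{-2}dm\le C\int_\C|F|^2e^{-u}dm .
\]
\end{itemize}
Let $\chi$ be a fixed smooth cutoff, supported in the disk and equal to 1 on the concentric disk of radius $\frac12$. Solve $\bar\partial v=V_0\bar\partial\chi/(z-t_0)$, and put $V=\chi V_0-(z-t_0)v$. Then $V$ is entire, $V(t_0)=V_0(t_0)$, and
\[
\int_\C|V|^2e^{-u}(1+|z-t_0|^2)^{-3}dm\le C .
\]
Apply the mean value inequality to $QV$ on unit disks, and to $V$ on disks of radius $1/(2L)$. Since $|t_0|\le L^2$, we obtain
\begin{gather*}
|Q(z)V(z)|^2\le L^CA(1+|z|)^8e^{b(\Re z)_-},\qquad z\in\C,\\
|V(t)|^2\le L^C(1+t)^6\max_{|z-t|\le1/(2L)}e^{u(z)},\qquad t\ge0 .
\end{gather*}
With $\delta=L^{-3}$, put $N(z)=\big((1-e^{-\delta z})/(\delta z)\big)^5$. Then
\[
N(t_0)\ge(1-e^{-1})^5,\qquad|N(z)|^2\le L^C(1+|z|)^{-10}e^{10\delta(\Re z)_-} .
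\]
The function $P=QVN/N(t_0)$ has the required value at $t_0$ and the required bound on $[0,\infty)$. As $b+10\delta=1$, it also satisfies
\[
|P(z)|^2\le L^CA(1+|z|)^{-2}e^{(\Re z)_-},\qquad z\in\C .
\]
By the Paley--Wiener theorem, $P=\Lambda\psi$ with $\psi\in L^2(0,\frac12)$, and
\[
\|\psi\|^2=\frac1{2\pi}\int_\R|P(iy)|^2dy\le L^CA.
\]
\qed

\section{Two elementary estimates}\label{app:B}
\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Let $g=f_\sigma-f_0$. Both $f_\sigma$ and $f_0$ are decreasing and have bounded norms in $L^2(0,\frac14)$. Hence $|g(z)|\le f_\sigma(\frac14)+f_0(\frac14)\le C$ for $\Re z\ge\frac14$. The Taylor polynomial $p$ of $g$ at $\frac34$, of degree $n=\lceil4L\rceil$, therefore satisfies $|g-p|\le C2^{-n}\le\e^2$ on $[\frac12,1]$.

Expansion in Legendre polynomials gives $\max_{[1/2,1]}|p|\le Cn\|p\|_{L^2(1/2,1)}$. So
\[
\|p\|_{L^2(b,1)}\le Cn\sqrt{1-b}\,\|p\|_{L^2(1/2,1)},\qquad n\sqrt{1-b}=O(L^{-1/2}).
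\]
For small $\e$ this implies $\|p\|_{L^2(b,1)}\le\|p\|_{L^2(1/2,b)}$. Consequently $\|g\|_2\le2\|g\|_{L^2(0,b)}+2\e^2\le3\e/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
Fix a small $\eta>0$, and replace the kernel $\ln|\zeta-\xi|$ by $\ln\max(|\zeta-\xi|,\eta)$. For this kernel, the potentials of $\frac2L\sum\delta_{\tau/L}$ converge to that of $\mu$ locally uniformly, by equicontinuity. Omitting the point $\tau(z)$ changes them by $o(1)$.

The replacement changes $p$ by $O(\eta)$, because $\mu$ has bounded density. The $j$th nearest point of $T_L$ is at distance at least $(j-1)d/2$ from $z$. So the replacement changes the discrete potential, with $\tau(z)$ omitted, by at most
\[
\frac2L\sum_{1\le j\le2\eta L/d}\ln\frac{2\eta L}{jd}=O(\eta).
\]
Letting $\eta\to0$ proves the first assertion.

The function $\ln|Q|^2-Lp(z/L)$ is harmonic for $|z|>ML$, and it is $o(L)$ on the circle $|z|=2ML$. At infinity it equals $(2\#T_L-L\mu(\R))\ln|z|+O(1)$. The maximum principle outside this circle gives the other two assertions.
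\end{proof}

\end{document}
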